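% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\baselineskip=14pt
\def\C{{\bf C}}\def\Z{{\bf Z}}\def\Q{{\bf Q}}
\def\Spec{\mathop{\rm Spec}}

\centerline{\bf Smoothable symplectic cones}
\centerline{\bf without projective symplectic resolutions.}
\bigskip

\beginsection 0. Introduction.

This note contains two results on the deformations and the partial
resolutions of a series of six dimensional symplectic singularities.
Together they give a negative answer to a question of Namikawa [N1]: a
conical symplectic variety can be smoothable without having a projective
symplectic resolution.

We begin with the terminology. All varieties are complex. A normal variety
$X$ is symplectic [B] if its smooth locus carries a symplectic form which
extends to a regular form on a resolution. It is conical if moreover it is
affine, its coordinate ring is positively graded, and the form is homogeneous
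of positive degree. A $\Q$-factorial terminalization of $X$ is a projective
crepant birational morphism $Y\rightarrow X$ with $Y$ terminal and
$\Q$-factorial (in the Zariski topology). It exists by [BCHM], and it is a
projective symplectic resolution exactly when $Y$ is smooth. A smoothing of
$X$ is a flat morphism of finite type to a smooth curve, with one fibre $X$
and all other fibres smooth.

Namikawa showed in [N1] that flat deformations of a projective
$\Q$-factorial terminal symplectic variety are locally trivial. He deduced
that a projective symplectic variety is smoothable if and only if its
$\Q$-factorial terminalization is smooth. He asked ([N1], Remark 2(2))
whether these results hold for convex symplectic varieties, that is, for
those which are projective and birational over an affine one. The conical
varieties are the basic examples. In [N2], [N3] he obtained analogues with
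Poisson deformations in place of flat ones. In particular, a conical
symplectic variety has a projective symplectic resolution if and only if it
has a Poisson smoothing ([N3], Corollary 5.6). As far as I know, it has
remained undecided whether an arbitrary smoothing is enough.

Our examples are defined as follows. Put
$$P=\C[x_1,\ldots,x_4]/(x_1+\ldots+x_4),\qquad
\Lambda=\Z^4/\Z(1,1,1,1).$$
Let $\epsilon_1,\ldots,\epsilon_4\in\Lambda$ be the images of the standard
basis. The group ring $P[\Lambda]$ has the $P$-basis $z^\lambda$,
$\lambda\in\Lambda$, and we write $z_i=z^{\epsilon_i}$. The variety
$V=\Spec P[\Lambda]$ is the cotangent bundle of a maximal torus of $SL(4)$.
Its Poisson bracket is given by
$$\{x_i,x_j\}=\{z_i,z_j\}=0,\qquad \{h,z_i\}=z_i\,\partial_ih\quad(h\in P),$$
where $\partial_i$ is the derivation of $P$ with
$\partial_ix_j=\delta_{ij}-{1\over4}$. The symmetric group $W=S_4$ permutes
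the indices and preserves the bracket. Fix an integer $g\ge2$ and set
$$C=\bigoplus_{\lambda\in\Lambda}P\,z^\lambda\prod_{i<j}
(x_i-x_j)^{(g-1)|\lambda_i-\lambda_j|}\subset P[\Lambda],\qquad
X_g=\Spec C^W.$$
Finally let $\overline O$ be the variety of $4\times4$ matrices of rank at
most one and trace zero, the closure of the minimal nilpotent orbit of
$sl(4)$.

\proclaim Theorem 1. For every $g\ge2$ the variety $X_g$ is a conical
symplectic variety of dimension six, and it is smoothable. More precisely,
there is a flat morphism from an affine variety to the affine line whose
fibre over $0$ is $X_g$ and whose other fibres are smooth.

\proclaim Theorem 2. Every $\Q$-factorial terminalization of $X_g$ has
exactly ${g\choose2}$ singular points, each analytically isomorphic to the
vertex of $\overline O$. Consequently $X_g$ has no projective symplectic
resolution and no Poisson smoothing.

Taking products with vector spaces gives infinitely many such singularities
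in every even dimension $\ge6$. We also obtain a singular affine
$\Q$-factorial terminal symplectic variety which is smoothable. Thus both
results of [N1] quoted above fail for convex varieties.

To prove Theorem 1 we put $X_g$ into a family with two parameters $m,q$.
The parameter $m$ gives a Poisson deformation of $X_g$ to a variety $Z$ with
isolated singularities. There is one singular point for each pair of
translations $y\mapsto y+c_k$ from a list of $g$, and it occurs because the
two translations commute. The parameter $q$ replaces the translations by the
maps $y\mapsto qy+c_k$. These do not commute, and the singular points
disappear.

To prove Theorem 2 we show that $Z$ is $\Q$-factorial, although its singular
points are not analytically $\Q$-factorial. Namikawa's theory of Poisson
deformations then carries the singularities of $Z$ over to the
terminalizations of $X_g$.

In the language of Braverman, Finkelberg and Nakajima [BFN], $X_g$ is the
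Coulomb branch of $PGL(4)$ with $g$ copies of the adjoint representation, and
$m$ is a mass parameter. The proofs do not use this identification, but they
borrow from that theory. The description by an affine blow-up goes back to
[BFM] and is developed in [BF], and Lemma 1 adapts the filtration argument of
[BFN], section 6. A related Coulomb branch for $GL(2)$ does have a symplectic
resolution [FG].

We write $a_+=\max(a,0)$, and $W_\lambda$ for the stabilizer of
$\lambda\in\Lambda$. We call $\lambda$ dominant if
$\lambda_1\ge\ldots\ge\lambda_4$. The norm $|\lambda|$ is the one attached to
the positive definite $W$-invariant form
$(\lambda,\mu)=\sum_{i<j}(\lambda_i-\lambda_j)(\mu_i-\mu_j)$.

\beginsection 1. The proof of Theorem 1.

Let $S=\C[m,q]$, $R=S\otimes P$, $\Delta=\prod_{i<j}(x_i-x_j)$, and $c_k=4^k$
for $1\le k\le g$. For a triple $e=(i,j,k)$ with $1\le i,j\le4$, $i\ne j$ and
$1\le k\le g$ we put
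$$f_e=x_i-qx_j-c_km,\qquad\alpha_e(\lambda)=\lambda_i-\lambda_j.$$
Define
$$u_\lambda=z^\lambda\prod_ef_e^{\alpha_e(\lambda)_+},\qquad
v_\lambda=u_\lambda\prod_{i\ne j}(x_i-x_j)^{-(\lambda_i-\lambda_j)_+}.$$
Since $(a+b)_+\le a_++b_+$, the module $B=\bigoplus_\lambda Ru_\lambda$ is a
subring of $R[\Lambda]$. We have $wu_\lambda=u_{w\lambda}$ and
$wv_\lambda=v_{w\lambda}$ for $w\in W$, and
$v_\lambda v_\mu=v_{\lambda+\mu}$ for dominant $\lambda,\mu$.

Let $\sigma=(12)\in W$, $\gamma=x_1-x_2$ and $\zeta=z_1/z_2$. The fixed locus
of $\sigma$ in $\Spec R[\Lambda]$ is smooth and irreducible of codimension
two, with ideal $(\gamma,\zeta-1)$. Let $\nu$ be the order of vanishing along
it, and set
$$A=\{\,a\in B[\Delta^{-1}]^W\ |\ \nu(a)\ge0\,\},\qquad{\cal X}=\Spec A.$$
As $\nu(\Delta)=1$, we have $A[\Delta^{-2}]=B[\Delta^{-1}]^W$. The group $W$
acts freely on $\Spec B[\Delta^{-1}]$. Hence $\Spec B[\Delta^{-1}]$ is an
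\'etale Galois cover of the open set $\Delta^2\ne0$ of $\cal X$.

For $r=1,2,3$ let $\omega_r=\epsilon_1+\ldots+\epsilon_r$, and for
$h\in R^{W_{\omega_r}}$ let
$$M_r(h)=\sum_{w\in W/W_{\omega_r}}w(hv_{\omega_r}).$$
The element $\Delta M_r(h)$ lies in $B$ and changes sign under $\sigma$, so
it vanishes on the fixed locus of $\sigma$. Therefore $M_r(h)\in A$.

An element of $B[\Delta^{-1}]$ has a unique expansion $\sum a_\mu v_\mu$ with
$a_\mu\in R[\Delta^{-1}]$. Its leading terms are the nonzero terms for which
$|\mu|$ is maximal.

\proclaim Lemma 1. a) If $a_\lambda v_\lambda$ is a leading term of $a\in A$,
then $a_\lambda\in R^{W_\lambda}$.
\hfil\break b) Let $\lambda$ be dominant and $h\in R^{W_\lambda}$. The
$R^W$-algebra generated by all the $M_r(h')$ contains an element of the form
$$\sum_{w\in W/W_\lambda}w(hv_\lambda)+\sum_{|\mu|<|\lambda|}a_\mu v_\mu.$$
c) The elements $M_r(h)$ generate $A$ over $R^W$.
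\hfil\break The same statements hold if we put $q=1$ in all the definitions.
\par
\noindent{\sl Proof.} a) The coefficient $a_\lambda$ is $W_\lambda$-invariant.
The set of leading terms is $W$-stable, so it is enough to show that
$a_\lambda$ has no pole along $\gamma=0$, and we may assume that
$d=\lambda_1-\lambda_2\ge0$.

The vectors $\epsilon_1-\epsilon_2,\epsilon_2,\epsilon_3$ form a basis of
$\Lambda$. For a finite sum over $\mu\in\Z\epsilon_2+\Z\epsilon_3$ and
$n\ge0$, with coefficients in $R[\Delta^{-1}]$, we have
$$\nu\Bigl(\sum b_{\mu,n}z^\mu(\zeta-1)^n\Bigr)=
\min_{\mu,n}\,({\rm ord}_\gamma\,b_{\mu,n}+n).\eqno(1)$$
Since $\nu(\zeta)=0$, it follows that the part of $a$ supported on
$\lambda+\Z(\epsilon_1-\epsilon_2)$ has $\nu\ge0$. By maximality of
$|\lambda|$ this part is supported on the segment from $\sigma\lambda$ to
$\lambda$. It is therefore $z^{\sigma\lambda}$ times a polynomial in $\zeta$
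of degree $d$, with highest coefficient $a_\lambda v_\lambda z^{-\lambda}$.
By (1) this coefficient has order at least $-d$ along $\gamma=0$. No $f_e$ is
divisible by $\gamma$, even when $q=1$, so $v_\lambda z^{-\lambda}$ has order
exactly $-d$. Hence ${\rm ord}_\gamma\,a_\lambda\ge0$.

b) The case $\lambda=0$ is clear. Otherwise write
$\lambda=\omega_{r_1}+\ldots+\omega_{r_n}$ and expand a product
$M_{r_1}(h_1)\cdots M_{r_n}(h_n)$. Its terms are indexed by sequences of
subsets $I_1,\ldots,I_n$ of $\{1,2,3,4\}$ with $|I_a|=r_a$. The exponent of
$z$ in such a term is $\sum_a\epsilon_{I_a}$, where
$\epsilon_I=\sum_{i\in I}\epsilon_i$. Since
$(\epsilon_I,\epsilon_J)=4|I\cap J|-|I||J|$, this exponent has norm at most
$|\lambda|$, with equality exactly when the $I_a$ are totally ordered by
inclusion. Such sequences form one $W$-orbit, with stabilizer $W_\lambda$. So
the product has the required form with $h=h_1\cdots h_n$.

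These products span $R^{W_\lambda}$. Indeed, this $S$-algebra is generated by
power sums over the blocks of equal entries of $\lambda$. Each of them is a
difference of two power sums over initial segments with lengths in
$\{0,r_1,\ldots,r_n,4\}$.

Part c) follows from a) and b) by induction on the norm of the leading
terms.$\bullet$
\medskip
We grade our rings by $\deg x_i=\deg m=1$ and $\deg q=\deg z^\lambda=0$. Then
$\deg v_\lambda=(g-1)\sum_{i<j}|\lambda_i-\lambda_j|$, the ring $A$ is graded
by Lemma 1 c), and the bracket has degree $-1$.

\proclaim Lemma 2. The morphism ${\cal X}\rightarrow\Spec S$ is flat and of
finite type, and the preimage of every integral closed subscheme is integral.
The fibre over $(m,q)=(0,1)$ is $X_g$. The restriction of $\cal X$ to the
line $q=1$ is a graded Poisson deformation of $X_g$.
\par
\noindent{\sl Proof.} The $R^W$-modules $R^{W_{\omega_r}}$ are finitely
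generated, so $A$ is of finite type by Lemma 1 c). For every dominant
$\lambda$ and every $h$ in a $\C$-basis of $P^{W_\lambda}$ choose an element
as in Lemma 1 b). These elements span $A$ over $S$, by Lemma 1 a) and
induction on the norm.

Let $J$ be a prime ideal of $S$. No $f_e$ vanishes modulo $J$. Looking at
leading terms we see that the images of the chosen elements in
$(R/JR)[\Delta^{-1}][\Lambda]$ are linearly independent over $S/J$. So $A$ is
free over $S$, and $A/JA$ is the subring of this domain generated by the
images of $R^W$ and of the $M_r(h)$.

For $m=0$, $q=1$ the elements $v_\lambda$ become, up to sign, the basis
elements in the definition of $C$. Thus the coordinate ring of this fibre is
contained in $C^W$. It is all of $C^W$ by Lemma 1 b) and induction on the
norm.

Now let $J=(q-1)$. By the last sentence of Lemma 1, $A/JA$ is the ring
obtained by putting $q=1$ in the definition of $A$. We extend the bracket by
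making $m$ central, and check that it preserves the conditions in that
definition. For $q=1$ we have $\{f_e,z^\mu\}=\alpha_e(\mu)z^\mu$, and so
$$\{u_\lambda,u_\mu\}=u_\lambda u_\mu\sum_e
{\alpha_e(\lambda)_+\,\alpha_e(\mu)-\alpha_e(\mu)_+\,\alpha_e(\lambda)
\over f_e}.$$
A numerator is nonzero only if $\alpha_e(\lambda)\alpha_e(\mu)<0$, and then
$f_e$ divides $u_\lambda u_\mu/u_{\lambda+\mu}$. Also $\{x_i,u_\lambda\}$ is
a scalar multiple of $u_\lambda$. Hence for $q=1$ the rings $B$ and
$B[\Delta^{-1}]^W$ are closed under the bracket.

Next, blow up the fixed locus of $\sigma$ in $V$ and divide by $\sigma$. The
result is the crepant resolution of the transversal $A_1$ singularity of
$V/\sigma$, so it is smooth and symplectic. The local ring of its exceptional
divisor is therefore closed under the bracket, and this remains true after
taking the product with the $m$-line. This local ring consists of the
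$\sigma$-invariant rational functions with $\nu\ge0$.$\bullet$

\proclaim Lemma 3. The variety $X_g$ is a conical symplectic variety of
dimension six.
\par
\noindent{\sl Proof.} Take coordinates $s_e,t_e$ with $\{t_e,s_e\}=1$ on a
symplectic vector space, where $e=(i,j,k)$ runs over the $N=12(g-1)$ triples
with $k<g$. The forms $\alpha_e$ embed $\Lambda$ in $\Z^N$ as a direct
summand. Let $T\subset(\C^*)^N$ be the subtorus on which the characters from
$\Lambda$ are trivial. It acts on the $s_e$ by the coordinate characters and
on the $t_e$ by their inverses. The $T$-invariant polynomials form a free
module over the polynomial ring in the products $s_et_e$, with basis
$$\prod_es_e^{\alpha_e(\lambda)_+}t_e^{\alpha_e(-\lambda)_+},
\qquad\lambda\in\Lambda.\eqno(2)$$
The moment map equations say that the vector $(s_et_e)_e$ lies in
$\Lambda\otimes\C$. So the substitution $s_et_e=x_i-x_j$,
$z^\lambda=\prod_et_e^{-\alpha_e(\lambda)}$ identifies the Hamiltonian
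reduction by $T$ with $\Spec C$, compatibly with the brackets.

Thus $\Spec C$ is a six dimensional affine hypertoric variety. The $\alpha_e$
are roots of type $A_3$, so they form a unimodular system of nonzero vectors,
and $\Spec C$ is symplectic by [BK], Proposition 4.11. Its quotient $X_g$ is
symplectic by [B], Proposition 2.4. The grading is positive because
$g\ge2$.$\bullet$
\medskip
Let $\cal Z$ be the restriction of $\cal X$ to the line $m=1$, and let
$Z\subset{\cal Z}$ be the fibre over $q=1$. By Lemma 2, $\C[Z]$ is a Poisson
subalgebra of the field $\C(V)$. The next two lemmas locate the singular
points of $Z$.

\proclaim Lemma 4. No irreducible component of the singular locus of $Z$ is
contained in the hypersurface $\Delta^2=0$.
\par
\noindent{\sl Proof.} Suppose that the prime ideal $J$ of such a component
contains $\Delta^2$. Choose a prime $\tilde J$ over $J$ in the finite
extension $P\otimes_{P^W}\C[Z]$. Two of the $x_i$ are congruent modulo
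$\tilde J$. Let $I\subset\{1,2,3,4\}$ be a full congruence class of indices
with $n=|I|\ge2$. Let $H\subset W$ be the stabilizer of $I$, and put
$$\delta=\prod_{i\in I,\,j\notin I}(x_i-x_j)\notin\tilde J,\qquad
A'=P^H[\delta^{-1}]\otimes_{P^W}\C[Z].$$
The stabilizer in $W$ of a point with $\delta\ne0$ lies in $H$, so $A'$ is
\'etale over $\C[Z]$. Since $P^H$ is free over $P^W$, the ring $A'$ embeds in
$P^H\otimes_{P^W}\C(V)^W=\C(V)^H$. It is closed under the bracket, because
derivations extend uniquely to \'etale algebras. The prime $J'\subset A'$
determined by $\tilde J$ defines a component of the singular locus of
$\Spec A'$. Such a prime is stable under all derivations [S]. Hence
$$\{J',A'\}\subset J'.\eqno(3)$$

Put $f(y)=\prod_k(y-c_k)$ and $\psi(y)=f(y)f(-y)$. The polynomial $\psi$ is
even, its roots are simple, and $\psi(0)\ne0$. For $1\le j\le4$ let
$y_j=x_j-{1\over n}\sum_{i\in I}x_i$, so that
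$\partial_iy_j=\delta_{ij}-{1\over n}$ for $i\in I$. For $i\in I$ and $d\ge0$
define
$$a_i={\prod_{j\ne i}f(x_i-x_j)\over\prod_{j\in I,\,j\ne i}(x_i-x_j)},\qquad
b_i={\prod_{j\ne i}f(x_j-x_i)\over\prod_{j\in I,\,j\ne i}(x_i-x_j)},$$
$$E_d=\sum_{i\in I}y_i^da_iz_i,\qquad F=\sum_{i\in I}b_iz_i^{-1}.$$
These last two elements lie in $A'$. Indeed, $\omega_3=-\epsilon_4$, so
$\sum_ix_i^pv_{\epsilon_i}=M_1(x_1^p)$ and
$\sum_ix_i^pv_{-\epsilon_i}=M_3(x_4^p)$ for $p\ge0$. Therefore
$\sum_{i=1}^4G(x_i)v_{\pm\epsilon_i}\in A'$ for every $G\in P^H[y]$. Taking
$$G(y)=\Bigl(y-{1\over n}\sum_{i\in I}x_i\Bigr)^d\prod_{j\notin I}(y-x_j)$$
we get $E_d$ for the plus sign, and $-F$ for the minus sign and $d=0$.

Let $r$ be the number of indices $j$ with $\psi(y_j)\in\tilde J$. For
$j\in I$ we have $y_j\in\tilde J$, so $r\le4-n$. From now on we fix
$$d=2n-1-r\ge3n-5\ge1.$$
We claim that $E_d$ and $E_{d-1}$ lie in $J'$. The element
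$\ell={1\over2}\sum_{i\in I}y_i^2$ lies in $J'$, and $\{\ell,E_p\}=E_{p+1}$.
By (3), $E_p\in J'$ for all $p\ge1$. This proves the claim unless $d=1$, in
which case $n=r=2$. Then both $y_j$ with $j\notin I$ are congruent to
constants modulo $\tilde J$. So $\ell'=c-\sum_{j\notin I}y_j$ lies in $J'$
for some $c\in\C$, and $E_0=\{\ell',E_0\}\in J'$.

We now compute a bracket, as in the Yangian relations of [GKLO]. We have
$$\{F,E_d\}=\sum_{i,j\in I}\bigl(b_j\,\partial_j(y_i^da_i)+
y_i^da_i\,\partial_ib_j\bigr)z_iz_j^{-1}.$$
Let $i\ne j$. The only factor of $a_i$ not killed by $\partial_j$ is
$f(x_i-x_j)/(x_i-x_j)$. Up to sign it is also the only factor of $b_j$ not
killed by $\partial_i$. It is a function of $x_i-x_j$, so
$b_j\partial_ja_i+a_i\partial_ib_j=0$. What remains is
$$\{F,E_d\}=h-{d\over n}E_{d-1}F,\qquad
h=\sum_{i\in I}\bigl(d\,y_i^{d-1}a_ib_i+y_i^d\,\partial_i(a_ib_i)\bigr).$$
By (3) and the claim, $h\in J'$.

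On the other hand, since $\psi'(0)=0$, the element $\psi(0)h$ is the sum of
the residues at the double poles $y=y_i$, $i\in I$, of
$${y^d\prod_{j=1}^4\psi(y-y_j)\over\prod_{i\in I}(y-y_i)^2}.$$
This sum is the coefficient of $y^{-1}$ in the expansion at infinity, which
is a polynomial in $y_1,\ldots,y_4$. Modulo $\tilde J$ the denominator
becomes $y^{2n}$. So $\psi(0)h$ is congruent to the coefficient of
$y^{2n-1-d}=y^r$ in $\prod_j\psi(y-y_j)$. The roots of $\psi$ being simple,
this product vanishes modulo $\tilde J$ to order exactly $r$ at $y=0$. Hence
$h\notin\tilde J$, a contradiction.$\bullet$

\proclaim Lemma 5. The variety $Z$ has exactly ${g\choose2}$ singular points.
They lie in the open set $\Delta^2\ne0$, and each is analytically isomorphic
to the vertex of $\overline O$. In some Zariski neighbourhood of $Z$ in
$\cal Z$ the morphism $q:{\cal Z}\rightarrow\C$ is smooth away from these
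points.
\par
\noindent{\sl Proof.} Put $m=1$. We first study the \'etale cover
${\cal U}=\Spec B[\Delta^{-1}]/(m-1)$ of the open set $\Delta^2\ne0$ of
$\cal Z$. Let $U$ be its fibre over $q=1$.

Let $\xi=(\xi_1,\ldots,\xi_4)$ be a closed point of $\Spec P[\Delta^{-1}]$.
The triples $e=(i,j,k)$ with $\xi_i-\xi_j=c_k$ are the edges of a simple
graph $\Gamma$ on $\{1,2,3,4\}$. All other $f_e$ are invertible near $x=\xi$,
$q=1$. So over a neighbourhood of this point the ring $B/(m-1)$ has the basis
$$u'_\lambda=z^\lambda\prod_{e\in\Gamma}f_e^{\alpha_e(\lambda)_+}.$$

Suppose that $\Gamma$ is a forest, with edges numbered $1,\ldots,r$. Complete
it to a spanning tree. The differences of coordinates
$\alpha_1,\alpha_2,\alpha_3$ along the edges of this tree form a basis of
${\rm Hom}(\Lambda,\Z)$. Let $\mu_1,\mu_2,\mu_3$ be the dual basis. Then,
over a neighbourhood of $\xi$, $U$ coincides with the smooth variety
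$$\Spec\C[\,s_a,t_a\ (a\le r),\ \ \alpha_a(x),z^{\pm\mu_a}\ (a>r)\,],
\quad s_a=f_az^{\mu_a},\quad t_a=z^{-\mu_a}.\eqno(4)$$

Suppose that $\Gamma$ has a cycle. Adding up the differences of the $\xi_i$
along it gives a relation $\sum n_k4^k=0$ with $\sum|n_k|\le4$. In a
nontrivial relation the first nonzero $n_k$ is divisible by $4$ and some
other $n_k$ is nonzero. So all $n_k$ vanish. Consecutive steps of the cycle
cannot be opposite, because the $\xi_i$ are distinct. Hence the cycle is a
parallelogram, and after renumbering
$$\xi_2=\xi_1+c_k,\qquad\xi_3=\xi_1+c_k+c_l,\qquad\xi_4=\xi_1+c_l
\qquad(k<l).$$
There are no triangles, so this cycle is all of $\Gamma$. Since
$\sum\xi_i=0$, each pair $k<l$ gives exactly one $W$-orbit of points $\xi$,
and different pairs give different orbits. Number the four edges so that
$$\eqalign{f_1&=x_2-qx_1-c_k,\qquad f_2=x_3-qx_2-c_l,\cr
f_3&=x_3-qx_4-c_k,\qquad f_4=x_4-qx_1-c_l.\cr}\eqno(5)$$
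Then
$$qf_1+f_2-f_3-qf_4=(q-1)(c_l-c_k).\eqno(6)$$
The common kernel in $\C^4$ of the linear parts of the $f_a$ is spanned by
$(1,q,q^2,q)$, whose coordinates add up to $(1+q)^2$. We restrict to
$q\ne0,-1$. Then $(f_1,\ldots,f_4)$ identifies $\Spec P$ with the affine
hyperplane (6). Likewise $(\alpha_1,\ldots,\alpha_4)$ identifies $\Lambda$
with the sublattice $n_1+n_2=n_3+n_4$ of $\Z^4$.

Let $\C^*$ act on variables $s_1,s_2,t_3,t_4$ with weight $1$ and on
$t_1,t_2,s_3,s_4$ with weight $-1$. As in (2), the invariants form a free
module over the polynomial ring in the $s_at_a$, with a monomial basis
indexed by $\Lambda$. Sending $s_at_a$ to $f_a$ and these monomials to the
$u'_\lambda$, we identify our ring locally with the ring of invariants modulo
the relation (6). The ring of invariants is the coordinate ring of the
variety of $4\times4$ matrices of rank at most one, by means of
$$\Phi=(qs_1,\,s_2,\,-t_3,\,-qt_4)^{T}\,(t_1,\,t_2,\,s_3,\,s_4).$$
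So over a neighbourhood of $x=\xi$, $q=1$ the family $\cal U$ coincides with
$$\{\,(\Phi,q)\ |\ {\rm rank}\,\Phi\le1,\ \
{\rm tr}\,\Phi=(q-1)(c_l-c_k)\,\}.\eqno(7)$$
The nonzero matrices of rank one form a smooth variety on which the trace has
no critical points. Therefore $q$ is a smooth morphism on (7) except where
$\Phi=0$. As $c_l\ne c_k$, this happens at a single point. It is the vertex
of the fibre $\overline O$ over $q=1$, and it lies over $\xi$.

Thus $Z$ has exactly ${g\choose2}$ singular points with $\Delta^2\ne0$, and
by Lemma 4 it has no others. The last assertion holds near these points by
(7). It holds near the other points of $Z$ because $q$ is flat.$\bullet$
\medskip
We can now construct the smoothing. Let $\Sigma\subset{\cal X}$ be the
closure of the set of points with $q\ne1$ at which
${\cal X}\rightarrow\Spec S$ is not smooth. The grading identifies the part
$m\ne0$ of $\cal X$ with $\C^*\times{\cal Z}$. So by Lemma 5 the function $m$
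vanishes on $\Sigma\cap\{q=1\}$. By the Nullstellensatz there are $N\ge1$ and
$h\in A$ with
$$m^N=(q-1)h\quad{\rm on}\ \Sigma.$$
Restrict $\cal X$ to the curve $q=1+m^{N+1}$ and remove the hypersurface
$mh=1$. By Lemma 2 we obtain an affine variety, flat over the $m$-line. Its
fibre over $m=0$ is the whole of $X_g$. A singular point of a fibre with
$m\ne0$ would lie in $\Sigma$, so it would satisfy $m^N=m^{N+1}h$, that is
$mh=1$. Such points have been removed. Together with Lemma 3 this proves
Theorem 1.

\beginsection 2. The proof of Theorem 2.

By Lemma 5 the variety $Z$ is normal, Gorenstein and terminal, since
$\overline O$ has these properties. Analytically, each singular point has the
small resolution $T^*{\bf P}^3\rightarrow\overline O$. The next lemma shows
that the divisor classes which give these resolutions do not come from
divisors on $Z$.

\proclaim Lemma 6. The variety $Z$ is $\Q$-factorial.
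\par
\noindent{\sl Proof.} We put $m=q=1$ and keep the notation from the proof of
Lemma 5. The image of the \'etale morphism $U\rightarrow Z$ contains all
singular points, and being Cartier is an \'etale local property. So it is
enough to show that every $W$-invariant Weil divisor $D$ on $U$ is
$\Q$-Cartier.

The morphism $U\rightarrow\Spec P$ is flat, so every component of the divisor
of $f_e$ dominates the hyperplane $f_e=0$. At a general point of this
hyperplane $\Gamma$ has the single edge $e$, and (4) gives $f_e=s_1t_1$. Thus
${\rm div}\,f_e=D_e+D'_e$, where $D_e$ and $D'_e$ are the prime divisors
given generically by $s_1=0$ and by $t_1=0$. Of the two, $D_e$ is the one
along which all $z^\lambda$ are units, so $wD_e=D_{we}$. From (4) we also
read off
$${\rm div}\,u_\lambda=\sum_e\bigl(\alpha_e(\lambda)_+D_e+
\alpha_e(-\lambda)_+D'_e\bigr).\eqno(8)$$

The complement in $U$ of all these divisors is an open subset of $V$, and its
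class group is trivial. Hence $D$ is linearly equivalent to a combination of
the $D_e$. Summing over $W$ we see that $24D$ is linearly equivalent to a
combination of the divisors
$$D^{(p)}=\sum_{i\ne j}D_{(i,j,p)},\qquad1\le p\le g.$$

It remains to see that these are Cartier at a singular point of $U$. By
symmetry we may assume that the edges at this point are those of (5). For
$p\ne k,l$ the divisor $D^{(p)}$ misses the point. The values of
$(\alpha_1,\ldots,\alpha_4)$ on $\epsilon_2+\epsilon_3$ and on
$\epsilon_3+\epsilon_4$ are $(1,0,1,0)$ and $(0,1,0,1)$. So by (8) we have,
near our point,
$$D^{(k)}={\rm div}\,u_{\epsilon_2+\epsilon_3},\qquad
D^{(l)}={\rm div}\,u_{\epsilon_3+\epsilon_4}.\ \bullet$$

To pass from $Z$ to $X_g$ we use the universal Poisson deformation. The
following statement is due to Namikawa; see [N2], [N3] Theorem 5.5, [N4] and
[N5] Remark 10. For c) in the graded form see also [L], section 2.

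\proclaim Theorem 3. Let $X$ be a conical symplectic variety and let
$Y\rightarrow X$ be a $\Q$-factorial terminalization. There are flat
$\C^*$-equivariant families $\cal Y$ and ${\cal X}'$ over a vector space $L$,
and an equivariant projective morphism
$\Pi:{\cal Y}\rightarrow{\cal X}'$ over $L$ with central fibre
$Y\rightarrow X$. The action contracts $L$ to $0$ and ${\cal X}'$ to the
vertex of $X$. Moreover:
\hfil\break a) for every $\beta\in L$ the morphism
$\Pi_\beta:{\cal Y}_\beta\rightarrow{\cal X}'_\beta$ is a crepant birational
morphism of symplectic varieties;
\hfil\break b) near every point of $Y$ the family ${\cal Y}\rightarrow L$ is
analytically trivial;
\hfil\break c) every fibre of a graded Poisson deformation of $X$ over a
positively graded base is isomorphic to some ${\cal X}'_\beta$.

We apply this to a $\Q$-factorial terminalization $Y$ of $X_g$. By Lemma 2
and c) we have $Z\cong{\cal X}'_\beta$ for some $\beta$. As $Z$ is terminal,
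the crepant morphism $\Pi_\beta$ contracts no divisor. As $Z$ is
$\Q$-factorial, its exceptional locus is empty or of pure codimension one
([KM], Corollary 2.63). So $\Pi_\beta$ is an isomorphism, and
${\cal Y}_{\tau\cdot\beta}\cong Z$ for all $\tau\in\C^*$.

Let $\tau$ tend to $0$. By b), every analytic germ of $Y$ occurs on $Z$. So
the singular points of $Y$ are isolated, and they are isomorphic to the
vertex of $\overline O$. For each point $p$ of ${\cal Y}_\beta$ the limit
$\lim_{\tau\rightarrow0}\tau\cdot p$ exists in $Y$, because $\Pi$ is proper.
By b) again, the nearby fibres are smooth near a smooth point of $Y$, and
have exactly one singular point near a singular point of $Y$. Hence taking
the limit is a bijection from the singular points of ${\cal Y}_\beta$ to
those of $Y$. By Lemma 5 there are ${g\choose2}$ of them.

In particular $Y$ is never smooth, so $X_g$ has no projective symplectic
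resolution. By [N3], Corollary 5.6 it has no Poisson smoothing. Theorem 2 is
proved.

\proclaim Corollary. a) In every even dimension $2n\ge6$ there are infinitely
many smoothable conical symplectic varieties, with pairwise nonisomorphic
analytic germs at the vertex, which have no projective symplectic resolution.
\hfil\break b) The variety $Z$ is a singular affine $\Q$-factorial terminal
symplectic variety, and it is smoothable.
\par
\noindent{\sl Proof.} a) After doubling the degrees on $X_g$, the product
$X_g\times\C^{2n-6}$ is conical. It is smoothable by Theorem 1. It has a
graded Poisson deformation with fibre $Z\times\C^{2n-6}$, which is singular,
terminal and $\Q$-factorial. As above, this fibre is isomorphic to some
${\cal Y}_\beta$, and the limit of one of its singular points is a singular
point of $Y$.

Over a general point of the hyperplane $\gamma=0$ the variety $\Spec C$ is
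locally the product of the surface $st=\gamma^{2g-2}$ with a smooth variety.
The morphism $\Spec C\rightarrow X_g$ is \'etale in codimension one, since
$W$ preserves the symplectic form. So the singular locus of $X_g$ has a
component of codimension two with transversal singularity $\C^2/G$, where
$|G|\ge2g-2$. This component contains the vertex. A germ has only finitely
many such components, so infinitely many germs occur as $g$ varies.

b) The variety $Z$ is symplectic by Theorem 3. The rest is contained in
Lemmas 5 and 6.$\bullet$
\medskip
\noindent{\bf Remark.}
\item{a)} Replacing a neighbourhood of each singular point of $Y$ by its
preimage in $T^*{\bf P}^3$, we get a holomorphic symplectic manifold with a
proper bimeromorphic map to $X_g$. Thus a conical symplectic variety can have
a symplectic resolution by a complex manifold and no projective one. Kaplan
and Schedler [KS] use the same local modification to construct nonprojective
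resolutions of quiver varieties, which have projective resolutions as well.
\item{b)} The results above do not decide whether there is an example of
dimension four, or whether a singular conical symplectic variety which is
itself $\Q$-factorial and terminal can be smoothable.

\beginsection References.

{\parindent=48pt

\item{[B]} A.~Beauville, Symplectic singularities, Invent. Math. 139 (2000),
541-549,

\item{[BCHM]} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, Existence of
minimal models for varieties of log general type, J. Amer. Math. Soc. 23
(2010), 405-468,

\item{[BF]} R.~Bielawski, L.~Foscolo, Hypertoric varieties, $W$-Hilbert
schemes, and Coulomb branches, arXiv:2304.08125,

\item{[BFM]} R.~Bezrukavnikov, M.~Finkelberg, I.~Mirkovi\'c, Equivariant
homology and $K$-theory of affine Grassmannians and Toda lattices, Compositio
Math. 141 (2005), 746-768,

\item{[BFN]} A.~Braverman, M.~Finkelberg, H.~Nakajima, Towards a mathematical
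definition of Coulomb branches of 3-dimensional ${\cal N}=4$ gauge theories,
II, Adv. Theor. Math. Phys. 22 (2018), 1071-1147,

\item{[BK]} G.~Bellamy, T.~Kuwabara, On deformation quantizations of
hypertoric varieties, Pacific J. Math. 260 (2012), 89-127,

\item{[FG]} M.~Finkelberg, E.~Goncharov, Coulomb branch of a multiloop quiver
gauge theory, arXiv:1903.05822,

\item{[GKLO]} A.~Gerasimov, S.~Kharchev, D.~Lebedev, S.~Oblezin, On a class
of representations of the Yangian and moduli space of monopoles, Comm. Math.
Phys. 260 (2005), 511-525,

\item{[KM]} J.~Koll\'ar, S.~Mori, Birational geometry of algebraic varieties,
Cambridge University Press, 1998,

\item{[KS]} D.~Kaplan, T.~Schedler, Nonprojective crepant resolutions of
quiver varieties, arXiv:2505.08624,

\item{[L]} I.~Losev, Deformations of symplectic singularities and orbit
method for semisimple Lie algebras, Selecta Math. 28 (2022),
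arXiv:1605.00592,

\item{[N1]} Y.~Namikawa, On deformations of $\Q$-factorial symplectic
varieties, J. Reine Angew. Math. 599 (2006), 97-110, arXiv:math/0506534,

\item{[N2]} Y.~Namikawa, Flops and Poisson deformations of symplectic
varieties, Publ. Res. Inst. Math. Sci. 44 (2008), 259-314; corrections and
addendum, arXiv:2601.01131,

\item{[N3]} Y.~Namikawa, Poisson deformations of affine symplectic varieties,
Duke Math. J. 156 (2011), 51-85,

\item{[N4]} Y.~Namikawa, Poisson deformations of affine symplectic varieties,
II, Kyoto J. Math. 50 (2010), 727-752,

\item{[N5]} Y.~Namikawa, Poisson deformations and birational geometry, J.
Math. Sci. Univ. Tokyo 22 (2015), 339-359, arXiv:1305.1698,

\item{[S]} A.~Seidenberg, Differential ideals in rings of finitely generated
type, Amer. J. Math. 89 (1967), 22-42.

}

\bye
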